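\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\R{{\mathcal R}}
\def\DD{{\mathbb D}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\dd{{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[The Ergodic Theorem for Fuchsian Groups without Coding]{The Pointwise Ergodic Theorem for Fuchsian Groups without Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Bufetov--Series ergodic theorem for Ces\`aro averages of spherical averages in a Fuchsian group. The Markov coding is replaced by one identity in the group ring. The proof applies to every fundamental domain with even corners, whatever its number of sides.\\
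{\bf MSC classification: 20H10, 22D40, 37A30}\\
{\bf Keywords: Ergodic theorem, Fuchsian group, growth series}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spherical averages for surface groups}
Consider the surface group
$$
\Gamma=\langle a_1,b_1,\dots,a_\gamma,b_\gamma \mid [a_1,b_1]\cdots[a_\gamma,b_\gamma]=1\rangle,\qquad \gamma\ge2 .
$$
Write $|g|$ for word length in these generators and their inverses, and put $S(n)=\{g:|g|=n\}$ and $K_n=\#S(n)$. Given a measure-preserving action $x\mapsto gx$ of $\Gamma$ on a probability space $(X,\nu)$, and a function $\varphi$ on $X$, set
\begin{equation}\label{eq:cesaro}
c_N\varphi(x)=\frac1N\sum_{n=0}^{N-1}\frac1{K_n}\sum_{g\in S(n)}\varphi(gx).
\end{equation}

\begin{introthm}[Bufetov and Series \cite{BuS}]\label{surface}
If the action is ergodic and $\varphi\in L_1(X,\nu)$, then $c_N\varphi\to\int_X\varphi\,d\nu$ almost surely and in $L_1(X,\nu)$.
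\end{introthm}

The main theorem of \cite{BuS} gives the same conclusion for a finitely generated non-elementary Fuchsian group whose generators pair the sides of a fundamental domain with even corners. It requires that the domain have at least five sides, or else that an associated transition matrix be strictly irreducible. We prove it without either requirement; the precise statement is Theorem~\ref{general} in Section~\ref{sec:final}.

The proof in \cite{BuS} starts from the Bowen--Series coding \cite{BoS} and the theorem that this coding gives unique shortest words \cite{STrieste}. A case analysis shows that the coding is irreducible, strictly irreducible and almost injective, after which an ergodic theorem for Markov averages \cite{Buf} applies. We need none of these steps. Instead we follow the textbook proof of Birkhoff's theorem: the averages of a coboundary telescope, coboundaries and constants span a dense subspace, and a maximal inequality extends convergence to $L_1$. The role of $1-T$ is played by an explicit element of the group ring, found by inverting the series $\sum_g z^{|g|}g$.

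We know of no earlier proof of the full $L_1$ statement other than that of \cite{BuS}. For Ces\`aro averages on word hyperbolic groups, see \cite{FN,BKK,PS,BK,BN}. In that generality these papers reach pointwise convergence in $L\log L$, without identifying the limit. For Fuchsian groups, Bufetov, Klimenko and Series \cite{BKS} use a second coding to prove that the spherical averages of even radius themselves converge, again in $L\log L$. Precedents for the individual steps of our argument are given where those steps occur.

\subsection{Hopf's maximal lemma}
The only ergodic theory we use is the following lemma of E.~Hopf. We include Garsia's proof \cite{Gar}.

\begin{prop}\label{hopf}
Let $P$ be a positive linear contraction of $L_1(Y,\mu)$, let $F\in L_1(Y,\mu)$ be real, and let $E$ be the set on which $\sum_{n<N}P^nF>0$ for some $N\ge1$. Then $\int_EF\,d\mu\ge0$.
\end{prop}

\begin{proof}
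Put $M_N=\max_{0\le k\le N}\sum_{n<k}P^nF\ge0$. On $E_N=\{M_N>0\}$ we have $M_N\le F+PM_N$. Hence $\int_{E_N}F\ge\int M_N-\int PM_N\ge0$, and the sets $E_N$ increase to $E$.
\end{proof}

\section{Growth Series for Fuchsian Groups}\label{sec:main}

From now on $\Gamma$ is a finitely generated non-elementary Fuchsian group in the disk $\DD$. Recall that such a group has no global fixed point in $\overline\DD$ and contains a free group of rank two. Let $\R$ be a fundamental domain of the kind considered in \cite{BuS}: a closed convex polygon with finitely many sides, paired by elements of $\Gamma$, and with all angles less than $\pi$. It may have ideal vertices and free arcs on $\dd\DD$, and a side may be paired with itself. The \emph{regions} $g\R$ form a locally finite tessellation of $\DD$; see \cite{Bea} for background.

Let $\Gamma_0=\Gamma_0^{-1}$ be the set of side pairings, so that the sides of $\R$ are the sets $s(e)=\R\cap e\R$, $e\in\Gamma_0$. We define $|g|$, $S(n)$, $K_n$ and $c_N$ using these generators, and put $d(g,h)=|g^{-1}h|$. A \emph{path} is a sequence $g_0,\dots,g_L$ with $g_i^{-1}g_{i+1}\in\Gamma_0$, which means that consecutive regions $g_i\R$ share a side.

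A \emph{wall} is a complete geodesic containing a side of some region. We assume that $\R$ has \emph{even corners}, that is, no wall meets the interior of a region. Thus each region lies on one side of each wall, and a compact subset of $\DD$ meets only finitely many walls.

The three steps of the proof are Propositions~\ref{telescope}, \ref{kernel} and~\ref{maximal}. The first two rest on the identity in Proposition~\ref{inverse}.

\subsection{Walls}
The first lemma is well known; compare \cite[Section 3.2]{BKS}.

\begin{lemma}\label{walls}
The distance $d(g,h)$ is the number of walls separating $g\R$ from $h\R$. A shortest path crosses no wall twice.
\end{lemma}

\begin{proof}
Each step of a path crosses exactly one wall, and every separating wall must be crossed. A geodesic segment which joins interior points of $g\R$ and $h\R$ and avoids all vertices gives a path crossing each separating wall once and no other wall.
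\end{proof}

Let $V$ be the set of vertices of $\R$ lying in $\DD$. The $n=n(v)\ge2$ walls through $v\in V$ cut $\DD$ into $2n$ sectors. Number them anticlockwise by $j\in\ZZ/2n$, with $\R$ in sector $0$. Sector $j$ contains exactly one region having $v$ as a vertex; call it $h_j\R$, where $h_j=h_j(v)$. A wall which misses $v$ has all the regions $h_j\R$ on the same side. So by Lemma~\ref{walls}, if $g\R$ lies in sector $k$, then
\begin{equation}\label{eq:gate}
d(h_j,g)=d(h_k,g)+|j-k|,
\end{equation}
where $|j-k|$ denotes distance in the cycle $\ZZ/2n$. Note also that $v\mapsto h_1(v)$ is an injection $V\to\Gamma_0$, since anticlockwise turns about the two ends of a side cross it in opposite directions.

Say that a side of $\R$ \emph{faces} $g$ if its wall separates $\R$ from $g\R$. Say that $v\in V$ \emph{faces} $g$ if both sides at $v$ do, or equivalently if $g\R$ lies in sector $n(v)$ at $v$.

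\begin{lemma}\label{euler}
If $g\ne1$, then the number of sides facing $g$ is one more than the number of vertices facing $g$.
\end{lemma}

\begin{proof}
Fix an interior point $p$ of $g\R$. By convexity, the directions of the rays from $p$ which meet the interior of $\R$ form an open interval, and each such ray enters the interior at a unique boundary point. A boundary point in $\DD$ arises in this way exactly when every side containing it faces $g$. The interval is therefore partitioned into open intervals, one for each side facing $g$, and single points, one for each vertex facing $g$. These alternate, beginning and ending with an interval.
\end{proof}

\subsection{Inverting the growth series}
Consider the formal power series
$$
G(z)=\sum_{g\in\Gamma}z^{|g|}g,\qquad K(z)=\sum_{n\ge0}K_nz^n ,
$$
the first of which has coefficients in the group ring $\RR\Gamma$. For $v\in V$, write $n=n(v)$ and $t=z^n$, and set
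$$
F_v=\frac{tL_n+t^2L_0}{1-t^2},\qquad\text{where}\quad L_j=(1+z^2)h_j-zh_{j-1}-zh_{j+1}.
$$
Now define
\begin{equation}\label{eq:delta}
\Delta(z)=1-z^2-\sum_{e\in\Gamma_0}(ze-z^2)+\sum_{v\in V}F_v .
\end{equation}
This is a finite combination of group elements, whose coefficients are rational functions with no poles in $|z|<1$.

\begin{prop}\label{inverse}
We have $\Delta(z)G(z)=1-z^2$.
\end{prop}

\begin{proof}
Fix $g\in\Gamma$ and put $w=(1-z^2)z^{|g|}$. The coefficient of $g$ in $hG$ is $z^{d(h,g)}$. By Lemma~\ref{walls}, $d(e,g)$ equals $|g|-1$ if $s(e)$ faces $g$, and $|g|+1$ otherwise. So the coefficient of $g$ in $(ze-z^2)G$ is $w$ if $s(e)$ faces $g$, and $0$ otherwise.

Next let $g\R$ lie in sector $k$ at $v$. By \eqref{eq:gate}, the coefficient of $g$ in $L_jG$ is
$$
(1-z^2)z^{d(h_j,g)}\times
\begin{cases}1&\text{if } j=k,\\ -1&\text{if } j=k+n,\\ 0&\text{otherwise.}\end{cases}
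$$
Its coefficient in $(tL_n+t^2L_0)G$ is therefore $w-t^2w$ if $k=n$, is $-t^2w+t^2w=0$ if $k=0$, and is $0$ for all other $k$. So the coefficient of $g$ in $F_vG$ is $w$ if $v$ faces $g$, and $0$ otherwise.

Altogether, the coefficient of $g$ in $\Delta G$ is
$$
w\,\bigl(1-\#\{\text{sides facing }g\}+\#\{\text{vertices facing }g\}\bigr).
$$
This is $1-z^2$ if $g=1$, and otherwise it vanishes by Lemma~\ref{euler}.
\end{proof}

\begin{remark}
The series $G$ is the complete growth series, studied for hyperbolic groups and surface groups by Grigorchuk and Nagnibeda \cite{GN}. The closest relative of Proposition~\ref{inverse} that we know is the local formula of Okun and Scott \cite{OS} for the inverse of the matrix $(z^{d(x,y)})$ on a CAT(0) cube complex. Here $2n$-gons take the place of squares. The inclusion--exclusion is the one behind Steinberg's formula for Coxeter groups \cite{St}.
\end{remark}

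\subsection{The size of spheres}
Replacing every group element by $1$ in Proposition~\ref{inverse} gives $\delta(z)K(z)=1-z^2$, where $m=\#\Gamma_0$ and
$$
\delta(z)=1-z^2-m(z-z^2)+\sum_{v\in V}\frac{(1-z)^2z^{n(v)}}{1-z^{n(v)}} .
$$
The poles of such growth functions are known from \cite{CW,Fl,Par}. What we need has a short direct proof.

\begin{lemma}\label{growth}
There are $\rho\in(0,1)$ and $\kappa>0$ such that $\delta(\rho)=0$ and $\rho^nK_n\to\kappa$.
\end{lemma}

\begin{proof}
Put $y=(1-z)/(1+z)$ and $\zeta=z/(1-z)^2$. Comparing power series and then pairing $\omega$ with $\bar\omega$, we find
$$
y\,\frac{1+z^n}{1-z^n}=\frac yn\sum_{\omega^n=1}\frac{1+\omega z}{1-\omega z}
=\frac1n\sum_{\omega^n=1}\frac1{1+|1-\omega|^2\zeta}.
$$
Hence
$$
\frac2{K(z)}=\frac{2\delta(z)}{1-z^2}
=2-m+(m-\#V)\,y+\sum_{v\in V}\frac1{n(v)}\sum_{\omega^{n(v)}=1}\frac1{1+|1-\omega|^2\zeta}.
$$
In the unit disk the imaginary part of $\zeta=(z+z^{-1}-2)^{-1}$ has the sign of $\operatorname{Im}z$, and $\zeta'>0$ on $(-1,1)$. Also $m\ge\#V$. So every non-constant term on the right has imaginary part of the opposite sign to $\operatorname{Im}z$, and has negative derivative on $(-1,1)$. The same is then true of the sum, which equals $2$ at $z=0$. It follows that $1/K$ has at most one zero $\rho$ in the unit disk, and that such a zero is positive and simple.

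Since $\Gamma$ contains a free group of rank two, $K$ has radius of convergence less than $1$, so the zero exists. Thus $K(z)-\kappa/(1-z/\rho)$ is holomorphic in the unit disk for some $\kappa\ne0$. This gives $\rho^nK_n\to\kappa$, and so $\kappa>0$.
\end{proof}

Fix a constant $A$ such that
\begin{equation}\label{eq:A}
A^{-1}\le\rho^nK_n\le A\qquad\text{for all }n\ge0 .
\end{equation}

\subsection{Coboundaries}
Let $\Gamma$ act on $(X,\nu)$ preserving the measure, and let $\RR\Gamma$ act on real functions by $(gu)(x)=u(g^{-1}x)$. Write $*$ for the linear map on $\RR\Gamma$ sending $g$ to $g^{-1}$. It reverses products and gives the adjoint on $L_2(X,\nu)$. Since spheres are symmetric, $G^*=G$, and $c_N$ is the operator given by the element $\frac1N\sum_{n<N}K_n^{-1}\sum_{g\in S(n)}g$.

Our coboundaries are the functions $\Delta(\rho)^*u$ with $u$ bounded.

\begin{prop}\label{telescope}
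If $u\in L_\infty(X,\nu)$, then $\|c_N\Delta(\rho)^*u\|_\infty\to0$.
\end{prop}

\begin{proof}
Put $f(z)=\prod_{v\in V}(1-z^{2n(v)})$. Then $f(z)\Delta(z)^*$ is a polynomial, which we write as $\sum_{k=0}^D\beta_k(z/\rho)^k$ with $\beta_k\in\RR\Gamma$. Likewise write $G(z)=\sum_n\sigma_n(z/\rho)^n$, where $\sigma_n=\rho^n\sum_{g\in S(n)}g$. Applying $*$ to Proposition~\ref{inverse} shows that $Gf\Delta^*=(1-z^2)f$ is a polynomial. Hence for some $\ell_0\ge D$,
$$
\sum_{k=0}^D\sigma_{\ell-k}\beta_k=0\qquad\text{for all }\ell\ge\ell_0 .
$$
In the sum
$$
f(\rho)\sum_{n<N}\sigma_n\Delta(\rho)^*u=\sum_{n<N}\sum_{k=0}^D\sigma_n\beta_ku
$$
the terms with $\ell_0\le n+k<N$ therefore cancel. The number of remaining terms is bounded independently of $N$, and by \eqref{eq:A} so are their $L_\infty$ norms. As $f(\rho)\neq0$, we get $\frac1N\sum_{n<N}\sigma_n\Delta(\rho)^*u\to0$ in $L_\infty$. Finally, the operator $\kappa c_N-\frac1N\sum_{n<N}\sigma_n$ has norm at most $\frac1N\sum_{n<N}|\kappa-\rho^nK_n|$, which tends to $0$.
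\end{proof}

If $V$ is empty, then $\rho=1/(m-1)$ and $\Delta(\rho)=\rho\sum_e(1-e)$ is a multiple of the usual Laplacian, whose kernel consists of the invariant functions. The next proof shows that the vertex terms are too small to change this.

\begin{prop}\label{kernel}
If $u\in L_2(X,\nu)$ and $\Delta(\rho)u=0$, then $u$ is $\Gamma$-invariant.
\end{prop}

\begin{proof}
Take $z=\rho$. The side terms of \eqref{eq:delta} satisfy
\begin{equation}\label{eq:side}
-\langle(ze-z^2)u,u\rangle=-(z-z^2)\|u\|^2+\tfrac z2\|u-eu\|^2 .
\end{equation}

To treat the vertex terms, fix $n$ and let $V_n=\{v\in V:n(v)=n\}$, with counting measure. If $v\in V_n$, then $v'=h_1(v)^{-1}v$ lies in $V_n$. As $\Gamma$ preserves orientation, $h_j(v')=h_1(v)^{-1}h_{j+1}(v)$. So the map $\Theta(x,v)=(h_1(v)^{-1}x,v')$ has iterates
$$
\Theta^j(x,v)=\bigl(h_j(v)^{-1}x,\;h_j(v)^{-1}v\bigr).
$$
In particular $\Theta^{2n}$ is the identity, and composition with $\Theta$ is a unitary operator $U$ on the complex space $L_2(X\times V_n)$ with $U^{2n}=1$. Putting $\tilde u(x,v)=u(x)$, we have $U^j\tilde u(\cdot,v)=h_j(v)u$, and hence
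$$
\sum_{v\in V_n}\langle F_vu,u\rangle=\langle q(U)\tilde u,\tilde u\rangle,\qquad
q(\omega)=\bigl((1-z)^2+z|1-\omega|^2\bigr)\frac{t\omega^n+t^2}{1-t^2}.
$$
Here $t=z^n$ and $\omega$ ranges over the $2n$-th roots of unity. We claim that
\begin{equation}\label{eq:claim}
q(\omega)-q(1)+\tfrac z2|1-\omega|^2>0\qquad\text{for }\omega\ne1 .
\end{equation}
If $\omega^n=1$, this holds because $q(\omega)\ge q(1)$. If $\omega^n=-1$, the left side equals
$$
\frac{z(1-t)^2|1-\omega|^2-4t(1-z)^2}{2(1-t^2)} .
$$
In this case $n|1-\omega|\ge|1-\omega^n|=2$. Moreover $1+z+\dots+z^{n-1}>nz^{(n-1)/2}$ by the inequality of arithmetic and geometric means, so $z(1-t)^2>n^2t(1-z)^2$. This proves \eqref{eq:claim}.

Only finitely many pairs $(n,\omega)$ occur, so there is $\theta\in(0,1)$ with $q(\omega)\ge q(1)-\frac{\theta z}2|1-\omega|^2$ for all of them. Decomposing $\tilde u$ into eigenvectors of $U$, we obtain
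$$
\sum_{v\in V_n}\langle F_vu,u\rangle\ge\sum_{v\in V_n}\Bigl(\frac{(1-z)^2t}{1-t}\|u\|^2-\frac{\theta z}2\|u-h_1(v)u\|^2\Bigr).
$$
Sum this over $n$, and add \eqref{eq:side} for all $e$. Since $v\mapsto h_1(v)$ is injective,
$$
0=\langle\Delta(\rho)u,u\rangle\ge\delta(\rho)\|u\|^2+\frac{(1-\theta)\rho}2\sum_{e\in\Gamma_0}\|u-eu\|^2 .
$$
But $\delta(\rho)=0$, so $eu=u$ for every generator $e$.
\end{proof}

\subsection{The maximal inequality}

\begin{prop}\label{maximal}
There is a constant $C$, depending only on $\Gamma$ and $\R$, such that for all $\varphi\in L_1(X,\nu)$ and $\alpha>0$,
$$
\nu\Bigl\{\sup_N|c_N\varphi|>\alpha\Bigr\}\le\frac C\alpha\|\varphi\|_1 .
$$
\end{prop}

We shall apply Hopf's lemma on $X\times\Gamma$. Writing spherical sums as powers of an operator on an extension of $X$ is the method of Grigorchuk \cite{Gri}, Thouvenot and Bufetov \cite{Buf}, and the weights we put on $\Gamma$ are those of Patterson's construction \cite{Pat}; compare also \cite{BN}. Because we want only an upper bound, an arbitrary choice of shortest words will serve.

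For each $\eta\ne1$ in $\Gamma$, choose a \emph{parent} $\eta'$ with $\eta\in\Gamma_0\eta'$ and $|\eta'|=|\eta|-1$. The \emph{ancestors} of $\eta$ are $\eta,\eta',\eta'',\dots,1$. Put
$$
W(\xi)=\{g\in\Gamma:\ \xi\text{ is an ancestor of }g\xi\}.
$$
If $g\in W(\xi)$, then $g$ is a product of $|g\xi|-|\xi|$ generators, and so $|g\xi|=|g|+|\xi|$.

\begin{lemma}\label{cover}
There is a ball $B=\{g:|g|\le r\}$ such that $\Gamma=\bigcup_{a,b\in B}W(b\xi)\,a$ for every $\xi\in\Gamma$.
\end{lemma}

\begin{proof}
In this proof, distances and diameters in $\overline\DD$ are Euclidean, and we take the origin $O$ to be interior to $\R$. Since $\Gamma$ has no global fixed point in the compact set $\overline\DD$, there is $\varepsilon>0$ such that every point is moved at least $4\varepsilon$ by some generator. A \emph{cap} is a closed half-plane which is bounded by a wall and does not contain $O$. Walls are locally finite, so only finitely many caps, say $k$, have diameter at least $\varepsilon$.

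We claim that if $g_0,\dots,g_L$ is a shortest path and $g_0O$, $g_LO$ are at least $2\varepsilon$ apart, then $|g_j|\le k$ for some $j$. If not, then by Lemma~\ref{walls} each $g_j\R$ lies in a cap $H_j$ of diameter less than $\varepsilon$. The path crosses the wall of $H_j$ at most once, so $H_j$ contains $g_0O$ or $g_LO$. As $g_0O\in H_0$ and $g_LO\in H_L$, there is $j<L$ with $g_0O\in H_j$ and $g_LO\in H_{j+1}$. These two caps meet, because they contain adjacent regions. Thus $g_0O$ and $g_LO$ are less than $2\varepsilon$ apart, a contradiction.

Now let $g,\xi\in\Gamma$. By the choice of $\varepsilon$, there is $e\in\Gamma_0\cup\{1\}$ such that $e\xi O$ is at least $2\varepsilon$ from $g^{-1}O$. Let $\eta_0,\dots,\eta_L=1$ be the ancestors of $\eta_0=ge\xi$, in order. Then $g_j=e\xi\eta_j^{-1}$ is a path from $g^{-1}$ to $e\xi$ of length $L=|ge\xi|=d(g^{-1},e\xi)$. By the claim, some $a=g_j^{-1}$ has $|a|\le k$. Since $\eta_j=ae\xi$ and $\eta_0=ga^{-1}\eta_j$, we have $g\in W(ae\xi)\,a$. So we may take $r=k+1$.
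\end{proof}

\begin{proof}[Proof of Proposition~\ref{maximal}]
We may assume $\varphi\ge0$. Fix $z\in(0,\rho)$. Give each $\xi\in\Gamma$ the mass $z^{|\xi|}/K(z)$, and let $\mu$ be the product probability measure on $X\times\Gamma$. Define
$$
PF(x,\xi)=z\sum_{e\in\Gamma_0\cap W(\xi)}F(ex,e\xi).
$$
Each $\eta\ne1$ has exactly one parent, and its mass is $z$ times that of its parent. So $\int PF\,d\mu=\int_{\xi\ne1}F\,d\mu$ for $F\ge0$, and $P$ is a positive contraction of $L_1(\mu)$. Regarding $\varphi$ as a function on $X\times\Gamma$, we have
$$
P^n\varphi(x,\xi)=z^n\sum_{g\in S(n)\cap W(\xi)}\varphi(gx).
$$
In particular $P^n1\le z^nK_n\le A$. Put $\Phi=\sup_N\frac1N\sum_{n<N}P^n\varphi$. For $F=\varphi-\alpha/A$, the set $E$ of Proposition~\ref{hopf} contains $\{\Phi>\alpha\}$, and therefore
\begin{equation}\label{eq:weak}
\mu\{\Phi>\alpha\}\le A\|\varphi\|_1/\alpha\qquad\text{for all }\alpha>0.
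\end{equation}

Let $M_z(x)=\sup_N\frac1N\sum_{|g|<N}z^{|g|}\varphi(gx)$. If $g=ha$ with $a\in B$ and $|g|<N$, then $|h|<(r+1)N$ and $z^{|g|}\le z^{-r}z^{|h|}$. So Lemma~\ref{cover} gives, for every $\xi$,
$$
M_z(x)\le(r+1)z^{-r}\sum_{a,b\in B}\Phi(ax,b\xi).
$$
Each bijection $(x,\xi)\mapsto(ax,b\xi)$ changes $\mu$ by a factor of at most $z^{-r}$. Applying \eqref{eq:weak} to each of the $(\#B)^2$ terms, we find
$$
\nu\{M_z>\alpha\}\le A(r+1)(\#B)^4z^{-2r}\,\|\varphi\|_1/\alpha .
$$
As $z$ increases to $\rho$, the function $M_z$ increases to $M_\rho$, so the same bound holds for $z=\rho$. Finally, $\sup_Nc_N\varphi\le AM_\rho$ by \eqref{eq:A}.
\end{proof}

\subsection{The general ergodic theorem}\label{sec:final}
We can now state and prove the result in full.

\begin{introthm}\label{general}
Let $\Gamma$ be a finitely generated non-elementary Fuchsian group, and let $\R$ be a fundamental domain with even corners as in Section~\ref{sec:main}. Define $c_N$ by \eqref{eq:cesaro}, using word length in the side pairings of $\R$. Then for every ergodic measure-preserving action of $\Gamma$ on a probability space $(X,\nu)$, and every $\varphi\in L_1(X,\nu)$,
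$$
c_N\varphi\to\int_X\varphi\,d\nu\qquad(N\to\infty)
$$
almost surely and in $L_1(X,\nu)$.
\end{introthm}

\begin{proof}
It is enough to treat real functions. Let $\mathcal D$ be the space of functions $\psi=\lambda+\Delta(\rho)^*u$ with $\lambda\in\RR$ and $u\in L_\infty$. By Proposition~\ref{telescope}, $c_N\psi\to\lambda$ in $L_\infty$, and $\lambda=\int\psi\,d\nu$ because $c_N$ preserves integrals. An $L_2$ function orthogonal to $\mathcal D$ has integral zero and is annihilated by $\Delta(\rho)$. By Proposition~\ref{kernel} and ergodicity, it vanishes. Hence $\mathcal D$ is dense in $L_2$, and so in $L_1$.

Convergence in $L_1$ follows, since each $c_N$ is a contraction. For $\psi\in\mathcal D$ we have, almost surely,
$$
\limsup_N\Bigl|c_N\varphi-\int_X\varphi\,d\nu\Bigr|\le\sup_N|c_N(\varphi-\psi)|+\|\varphi-\psi\|_1 .
$$
Fix $\alpha>0$. If $\|\varphi-\psi\|_1\le\alpha$, then by Proposition~\ref{maximal} the left side exceeds $2\alpha$ on a set of measure at most $C\|\varphi-\psi\|_1/\alpha$. Letting $\psi\to\varphi$ shows that this set is null.
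\end{proof}

Theorem~\ref{surface} is the case of the regular $4\gamma$-gon with angles $\pi/2\gamma$. This polygon has even corners, since an even number of equal angles meet at each vertex of its tessellation.

\begin{remark}
The conclusion depends only on the abstract pair $(\Gamma,\Gamma_0)$. As in \cite{BuS}, it therefore holds also for any domain which can be deformed, together with its side pairings, to one with even corners. Theorem~\ref{general} includes the standard domain of the modular group, for which the strict irreducibility required in \cite{BuS} is shown there to fail.
\end{remark}

\end{document}
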